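\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\t}{\mathfrak{t}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\red}{/\!/}
\newcommand{\okf}{\mathsf{K}_{\mathrm{orb}}}
\newcommand{\tokf}{\widetilde{\mathsf{K}}_{\mathrm{orb}}}
\newcommand{\HCR}{H_{\mathrm{CR}}}
\newcommand{\SK}{\mathsf{SK}}
\newcommand{\SH}{\mathsf{SH}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\gr}{gr}
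\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\pt}{pt}

\begin{document}

\title{The stringy $K$-theory of singular abelian symplectic quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{full orbifold $K$-theory, Chen--Ruan cohomology, singular symplectic quotient, wall-crossing}
\subjclass[2020]{Primary: 19L47; Secondary: 53D20, 55N32}

\begin{abstract}
Goldin, Harada, Holm, and Kimura computed the full orbifold $K$-theory of a symplectic quotient by a torus at a regular value of the moment map. We construct a ring, the {\bf stringy $K$-theory}, for the quotient at an arbitrary value, however singular. We prove that this one ring degenerates, over the integers, to the full orbifold $K$-theory of the quotient in every adjacent chamber. At a crepant value, its analogue in cohomology is a family of graded Frobenius algebras, and the Chen--Ruan rings of all adjacent quotients are fibers of a single flat family with irreducible base. The arguments are topological and require no K\"ahler structure. As examples we treat weighted projective spaces.
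\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The {\bf orbifold cohomology} of Chen and Ruan \cite{CR04} and the {\bf full orbifold $K$-theory} of Jarvis, Kaufmann, and Kimura \cite{JKK07} are rings built from the twisted sectors of an orbifold. Two questions have accompanied these invariants. The first is whether they extend to spaces with worse singularities. Batyrev and Dais \cite{BD96} defined the Hodge numbers that such an extension should have, and Borisov and Mavlyutov \cite{BM03} predicted that it should be a family depending on a parameter. The second is how the rings of two birational models are related. Ruan \cite{Rua06} predicted that crepant transformations preserve them up to a quantum deformation.

This paper addresses both questions for symplectic quotients by a torus $T$. At a regular value of the moment map, the two rings are quotients of the {\bf inertial cohomology} of Goldin, Holm, and Knutson \cite{GHK07} and of the {\bf inertial $K$-theory} $\bigoplus_{t\in T}K_T(M^t)$ of Goldin, Harada, Holm, and Kimura \cite{GHHK}. The inertial rings are also defined near a singular level, but there they have a continuum of sectors, and it is noted in \cite{GHHK} that one no longer obtains the $K$-theory of a stack. What is missing is the topology of $T$. We show that the sector of an element near $t$ maps canonically to the sector of $t$, and that the product survives when the sectors are glued along these maps.

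Let $\Lambda\subset\t$ be the kernel of the exponential map. If the sectors of $\okf$ are indexed by $\xi\in\t$ rather than by $\exp\xi\in T$, we obtain the {\bf unrolled} ring $\tokf$. It is an algebra over $\Z[\Lambda]=\bigoplus\Z q^\lambda$, and setting all $q^\lambda=1$ returns $\okf$. Our first result, proved in Section~\ref{sec:degeneration}, is the following.

\begin{theorem}\label{th:main}
Let $T$ be a compact torus, $(M,\omega,\Phi)$ a Hamiltonian $T$-space with proper moment map, and $\alpha\in\t^*$ any value. There is a graded-commutative $\Z[\Lambda]$-algebra $\SK(M\red_{\!\alpha}T)$, given explicitly in Definition~\ref{def:SK}, with the following properties.
\begin{enumerate}
\item If $\alpha$ is regular, it equals $\tokf([M\red_{\!\alpha}T])$.
\item Every generic direction $\eps\in\t^*$ defines a filtration of it. For small $r>0$, restriction to the level $\alpha+r\eps$ induces a {\bf ring isomorphism}
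\[
\gr_\eps \SK(M\red_{\!\alpha}T)\;\cong\;\tokf([M\red_{\!\alpha+r\eps}T]).
\]
\end{enumerate}
Likewise, there is a $\C[\Lambda]$-algebra $\SH(M\red_{\!\alpha}T)$ for which the same statements hold with complex Chen--Ruan cohomology in place of $\okf$.
\end{theorem}

Thus the integral full orbifold $K$-theory rings on all sides of a wall, of any codimension and with any torsion, are degenerations of one ring attached to the singular quotient.

Call $\alpha$ {\bf crepant} if, for every $x\in\Phi^{-1}(\alpha)$, the identity component of the stabilizer of $x$ acts on $T_xM$ with determinant one. For $\chi\in\Hom(\Lambda,\C^*)$, write $\SH_\chi$ for the specialization of $\SH(M\red_{\!\alpha}T)$ at $q^\lambda=\chi(\lambda)$. Our second result is proved in Section~\ref{sec:crepant}.

\begin{theorem}\label{th:crepant}
In the setting of Theorem~\ref{th:main}, suppose that $M$ is connected and $\alpha$ is crepant.
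\begin{enumerate}
\item For general $\chi$, the ring $\SH_\chi$ is a finite-dimensional graded Frobenius algebra. It has the same Betti numbers as $\HCR^*([M\red_{\!\alpha'}T])$ for every regular value $\alpha'$ near $\alpha$.
\item There is a flat family of graded algebras over an irreducible projective variety of dimension at most $\dim T$, whose general fiber is some $\SH_\chi$, and which has $\HCR^*([M\red_{\!\alpha'}T])$ as a fiber for every regular value $\alpha'$ near $\alpha$.
\end{enumerate}
\end{theorem}

In particular, crepant wall-crossing preserves the deformation class of the Chen--Ruan ring. When an adjacent quotient is a crepant orbifold resolution of a projective variety $M\red_{\!\alpha}T$, its Betti numbers are the stringy ones \cite{Yas04}, so $\SH_\chi$ is a string cohomology ring for that variety.

Several earlier results are close to these. For toric varieties, the deformed semigroup rings of \cite{BM03} and the flat family of Borisov, Chen, and Smith \cite{BCS05} are the prototypes of Theorem~\ref{th:crepant}. Chen and Hu \cite{CH06} gave a wall-crossing formula for the Chen--Ruan product. In algebraic geometry, Gromov--Witten invariants have been compared across crepant walls by Gonz\'alez and Woodward \cite{GW12} and by Coates, Iritani, and Jiang \cite{CIJ18}. Huang, Satriano, and Usatine \cite{HSU26} construct cohomology groups for smooth Artin stacks that compute stringy Hodge numbers. Our relations are modeled on the principle that reduction sets Seidel elements equal to constants, which underlies the quantum GIT conjecture of Teleman \cite{PT24}; see \cite{GW22,Gon26} for quantum $K$-theory. The new features here are that $M$ is any Hamiltonian $T$-space, that the singular quotient itself carries the ring, and that Theorem~\ref{th:main} holds over $\Z$. We treat only tori, and we do not identify our deformation with one defined by holomorphic curves.

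The proof has three steps. We first define the gluing maps and check that their relations form an ideal. We then present the quotient as the zeroth homology of a cellular complex on $\t$, and filter that complex by the linear function $\eps$. Finally, we show that each graded piece is a resolution of a twisted sector of the quotient at $\alpha+r\eps$. The cokernel in this last step is computed by the method of \cite{TW03,HL08}. The main difficulty is exactness, which excludes unwanted relations in the degeneration. It rests on a depth argument in the spirit of Atiyah \cite{Ati74}. The cellular complex was suggested by the resolutions of \cite{BPS01} and the constructible sheaves of \cite{FLTZ11}.

\section{The stringy $K$-theory of a singular quotient}\label{sec:definition}

We treat $K$-theory and cohomology together. Let $h$ denote either $K_T^*$ or $H_T^*(\,\cdot\,;\C)$, and put $R=h(\pt)$. We write $e(E)$ for the Euler class of a complex $T$-bundle, so that $e(E)=\lambda_{-1}(E^*)$ in $K$-theory. The element $\exp\xi$ acts on the line $\C_w$ of weight $w\in\Lambda^*$ by $e^{2\pi i\la w,\xi\ra}$. For $S\subset T$ and $\eta\in\t$, the fixed sets of $S$ and of the one-parameter subgroup of $\eta$ are denoted by $X^S$ and $X^\eta$. Stabilizers are denoted by $T_x$, and their Lie algebras by $\t_x$.

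Fix an invariant compatible almost complex structure on $M$ and an inner product on $\t$. Translate $\Phi$ so that $\alpha=0$. We choose signs so that the Hessian of $\Phi^\eta=\la\Phi,\eta\ra$ is positive in the directions where $\eta$ has positive weight.

\subsection{Morse theory of the norm-square}

Let $Y$ be a Hamiltonian $T$-space with proper moment map $\Psi$, and put $Y(c)=\{\|\Psi\|^2\le c\}$. We use the following results; see \cite{Ler05}, \cite[Sections 4--5]{Kir84}, and \cite[Section 3]{HL07}.

\begin{itemize}
\item[(M1)] The critical values of $\|\Psi\|^2$ are discrete. If none lies in $(0,c]$, the gradient flow gives an equivariant deformation retraction of $Y(c)$, and of its interior, onto $\Psi^{-1}(0)$.
\item[(M2)] At a critical value $c>0$, the critical set is a finite disjoint union of sets $C_\beta=Y^\beta\cap\Psi^{-1}(\beta)$ with $\|\beta\|^2=c$. For $c_-<c<c_+$ close to $c$, there is an exact sequence
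\[
0\to\textstyle\bigoplus_\beta h(C_\beta)\to h(Y(c_+))\to h(Y(c_-))\to0 .
\]
The first map, followed by restriction to the critical set, is multiplication by the classes $e(\nu^-_\beta)$, and is injective. Here $\nu^-_\beta\subset TY|_{C_\beta}$ is the part where $\beta$ has negative weight.
\item[(M3)] Consequently $h(Y(c))\to h(\Psi^{-1}(0))$ is onto for all regular $c>0$.
\end{itemize}

Put $Z=\Phi^{-1}(0)$ and $N_\delta=\{\|\Phi\|<\delta\}$. Fix $N=N_\delta$ with $\delta$ small enough for (M1). By a {\bf fixed submanifold} we mean a set $Y=N^S$. It retracts onto $Y\cap Z$, so
\[
h(Y)=h(Y\cap N_{\delta'})=h(Y\cap Z)\qquad(0<\delta'\le\delta).
\]
This is a finitely generated $R$-module \cite{Seg68}. Every component of $N^\eta$ meets $Z$, so
\begin{equation}\label{eq:vanish}
\Phi^\eta=0\quad\text{on } N^\eta .
\end{equation}

\subsection{Pushing forward from a fixed submanifold}

Let $G\subset Y$ be fixed submanifolds with normal bundle $\nu(G,Y)$, and let $E$ be a complex $T$-bundle over $G$.

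\begin{definition}
An equivariant bundle map $\varphi:\nu(G,Y)\to E$ is {\bf confined} by $\eta\in\t$ if $\eta$ fixes $G$ and has only positive weights on $\ker\varphi$.
\end{definition}

Suppose that $\varphi$ is confined by $\eta$. Choose an invariant tubular neighborhood with projection $p$, and an equivariant section $s$ of $p^*E$ that vanishes on $G$ and has normal derivative $\varphi$. Then $s$ has no zeros on $Z\setminus G$ near $G\cap Z$. Indeed, a sequence of such zeros approaching $G$ would have a limiting normal direction $v\in\ker\varphi$. The function $\Phi^\eta$ vanishes on $Z$, and vanishes to second order along $G$, so its Hessian would vanish on $v$. This contradicts confinement.

Hence there are a compact invariant neighborhood $D$ of $G\cap Z$ in $Y$ and a number $\delta'>0$ such that $s$ has no zeros on $\partial D\cap N_{\delta'}$. Let $U_E$ be the Thom class of $E$. For $f\in h(G)$, extend $p^*f\cdot s^*U_E$ by zero outside $D$. This defines
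\[
\varphi_!(f)\in h(Y\cap N_{\delta'})=h(Y),
\]
represented on $Y\cap N_{\delta'}$ by a class supported in $s^{-1}(0)\cap D$. The argument above is uniform in compact families. So $\varphi_!$ does not depend on the choices, and it is unchanged by a homotopy of $\varphi$ through maps confined by $\eta$. When $\varphi$ is the identity, $\varphi_!$ is the usual pushforward.

\begin{lemma}\label{lem:calculus}
Let $\varphi$ be confined.
\begin{enumerate}
\item[(a)] The map $\varphi_!$ is $h(Y)$-linear. Adding a summand $E'$ to the target, with zero map, replaces $\varphi_!(f)$ by $\varphi_!(f\cdot e(E'))$.
\item[(b)] For $S\subset T$, we have $\varphi_!(f)|_{Y^S}=\psi_!(f|_{G^S})$, where $\psi:\nu(G^S,Y^S)\to E|_{G^S}$ is the restriction of $\varphi$.
\item[(c)] If $\varphi':\nu(Y,Y')\to E'$ and $\varphi\oplus\varphi'|_G$ are also confined, then $\varphi'_!\varphi_!=(\varphi\oplus\varphi'|_G)_!$.
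\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from multiplicativity of Thom classes. For (b), restrict the tubular neighborhood and the section to $Y^S$. For (c), let $p',s'$ be the choices for $\varphi'$. The composite is represented by $p'^*p^*f$ times the Thom class pulled back by the section $(s\circ p',s')$. This section has normal derivative $\varphi\oplus\varphi'|_G$ along $G$.
\end{proof}

For a fixed submanifold $Y$ and $\eta\in\t$, split $\nu(Y^\eta,Y)=\nu^+\oplus\nu^-$ by the sign of the weights of $\eta$. The projection $\pi$ onto $\nu^-$ is confined by $\eta$. We define the {\bf specialization map}
\[
\tau_\eta:=\pi_!:h(Y^\eta)\to h(Y).
\]

\subsection{The definition of stringy $K$-theory}

Since $\overline N$ is compact, there is a finite set $\cW$ of nonzero characters, spanning $\t^*$, such that for all $x\in N$:
\begin{itemize}
\item $T_x$ is an intersection of kernels of members of $\cW$;
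\item every nontrivial weight of $T_x$ on $T_xM$ is the restriction of a member of $\cW$.
\end{itemize}
The hyperplanes $\la w,\xi\ra=k$, for $w\in\cW$ and $k\in\Z$, divide $\t$ into relatively open convex polytopes, which we call {\bf cells}. There are finitely many modulo $\Lambda$. The submanifold $N^{\exp\xi}$ depends only on the cell $\sigma$ containing $\xi$, and we denote it by $N^\sigma$.

Call a pair $(\xi,\eta)$ {\bf short} if the half-open segment $\xi+(0,1]\eta$ lies in one cell. In that case $N^{\exp(\xi+\eta)}=(N^{\exp\xi})^\eta$. Thus, if $\rho$ is a face of $\sigma$, any $\xi\in\rho$ and $\xi'\in\sigma$ give a map
\[
\tau_{\sigma\rho}:=\tau_{\xi'-\xi}:h(N^\sigma)\to h(N^\rho).
\]
It does not depend on $\xi$ and $\xi'$, since the normal weights vary continuously and never vanish. We have $\tau_{\sigma\sigma}=\mathrm{id}$, and
\begin{equation}\label{eq:transitive}
\tau_{\sigma\rho}\,\tau_{\sigma'\sigma}=\tau_{\sigma'\rho}\qquad\text{for faces }\rho\le\sigma\le\sigma'.
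\end{equation}
To see this, choose the point of $\sigma'$ very close to the point of $\sigma$. The negative part of $\nu(N^{\sigma'},N^\rho)$ is then the sum of the negative parts of $\nu(N^{\sigma'},N^\sigma)$ and $\nu(N^\sigma,N^\rho)$, and Lemma~\ref{lem:calculus}(c) applies.

We recall the inertial product from \cite[Section 2]{GHHK} and \cite{GHK07}. For $t,t_1\in T$, split $TM$ over $N^{t,t_1}$ into eigenbundles on which $t$ and $t_1$ act by $e^{2\pi ia}$ and $e^{2\pi ib}$, with {\bf logweights} $a,b\in[0,1)$. The obstruction bundle $\mathcal O$ is the sum of those with $a+b>1$. The normal bundle of the inclusion $i:N^{t,t_1}\hookrightarrow N^{tt_1}$ is the sum of those with $a+b=1$. The product
\[
f\odot g=i_!\bigl(f|_{N^{t,t_1}}\cdot g|_{N^{t,t_1}}\cdot e(\mathcal O)\bigr)
\]
on $\bigoplus_t h(N^t)$ is associative, unital, and graded-commutative. Its unrolled version is
\[
\cA:=\bigoplus_{\xi\in\t}h(N^{\exp\xi}),\qquad f\la\xi\ra\cdot g\la\zeta\ra:=(f\odot g)\la\xi+\zeta\ra ,
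\]
where $f\la\xi\ra$ denotes $f$ placed in the summand $\xi$. We put $q^\lambda:=1\la-\lambda\ra$ for $\lambda\in\Lambda$.

\begin{definition}\label{def:SK}
Let $J\subset\cA$ be the additive span of the elements
\begin{equation}\label{eq:relation}
f\la\xi+\eta\ra-\tau_\eta(f)\la\xi\ra,\qquad(\xi,\eta)\text{ short},\quad f\in h(N^{\exp(\xi+\eta)}),
\end{equation}
and put $\cR:=\cA/J$. For $h=K_T^*$, this is the {\bf stringy $K$-theory} $\SK(M\red_{\!\alpha}T)$. For $h=H_T^*$, it is the {\bf stringy cohomology} $\SH(M\red_{\!\alpha}T)$.
\end{definition}

\begin{remark}\label{rem:subdivide}
Subdividing the segment of a short pair writes \eqref{eq:relation} as a sum of such elements for the pieces. All pieces but the first have $\tau=\mathrm{id}$ and may be traversed in either direction. So $J$ is spanned by the pairs that remain short for any given larger, locally finite arrangement. In particular, $J$ is independent of $\cW$.
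\end{remark}

If $0$ is a regular value, then $N^\eta$ is empty for $\eta\ne0$, so $J=0$. The inertial ring of a regular level is the integral full orbifold $K$-theory, respectively the Chen--Ruan ring, of the quotient \cite{GHHK,GHK07}. This gives Theorem~\ref{th:main}(1).

\subsection{The product}

\begin{proposition}\label{prop:ideal}
The subgroup $J$ is an ideal of $\cA$.
\end{proposition}

\begin{proof}
Fix $g\la\zeta\ra\in\cA$. By Remark~\ref{rem:subdivide}, we need only multiply it by elements \eqref{eq:relation} for which both $(\xi,\eta)$ and $(\xi+\zeta,\eta)$ are short. Put $t=\exp\xi$, $t'=\exp(\xi+\eta)$, and $t_1=\exp\zeta$. It suffices to prove that
\begin{equation}\label{eq:compatible}
\tau_\eta(f)\odot g=\tau_\eta(f\odot g)\quad\text{in } h(N^{tt_1}).
\end{equation}

Let $G=N^{t',t_1}=(N^{t,t_1})^\eta$. Split $TM|_G$ into eigenbundles $V_{a,b,c}$, where $a,b$ are the logweights of $t,t_1$ and $c$ is the weight of $\eta$. If $c\neq0$, shortness implies that $a+rc$ and $a+b+rc$ are not integers for $0<r\le1$. Write $[\,\cdot\,]$ for the indicator of a condition. The logweight of $t'$ is then $a'=a+c+[a=0,\,c<0]$, and
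\[
\lfloor a+b+c\rfloor=\lfloor a+b\rfloor-[a+b\in\Z,\,c<0].
\]
Therefore
\begin{equation}\label{eq:mult}
[a=0,\,c<0]+\lfloor a+b\rfloor=\lfloor a'+b\rfloor+[a+b\in\Z,\,c<0].
\end{equation}
Let $E$ be the sum of the $V_{a,b,c}$ with the multiplicities \eqref{eq:mult}.

By Lemma~\ref{lem:calculus}, each side of \eqref{eq:compatible} has the form $\varphi_!(f|_G\cdot g|_G)$ for a map $\varphi:\nu(G,N^{tt_1})\to E$. The two sides of \eqref{eq:mult} list the summands of the target in the two cases. The source is the sum of the $V_{a,b,c}$ with $a+b\in\{0,1\}$, omitting $V_{0,0,0}$.

On the left, $\varphi$ is zero on the $V_{0,0,c}$ with $c>0$, and is the inclusion on all other summands. On the right, $\varphi$ is zero on all summands with $c>0$, and is the inclusion on all others. Every map on the line segment between these two is confined by $\eta$. This proves \eqref{eq:compatible}.
\end{proof}

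\section{Degeneration to full orbifold $K$-theory}\label{sec:degeneration}

Call $\eps\in\t^*$ {\bf generic} if it does not vanish identically on any nonzero subspace of $\t$ that is an intersection of kernels of members of $\cW$. This excludes finitely many rational hyperplanes. Fix a generic $\eps$. By \eqref{eq:vanish}, $\Phi(x)$ annihilates $\t_x$ for $x\in N$. Hence $r\eps$ is a regular value whenever $0<r\|\eps\|<\delta$. The level $Z_\eps:=\Phi^{-1}(r\eps)$ is independent of $r$ up to equivariant isotopy in $N$. Every regular level in $N$ is isotopic to one of these.

Restriction to $Z_\eps$ defines the unrolled {\bf orbifold Kirwan map}
\[
\kappa_\eps:\cA\to\bigoplus_{\xi\in\t}h(Z_\eps^{\exp\xi}).
\]
It is a ring homomorphism by \cite[Proposition 3.1 and Lemma 3.2]{GHHK} and \cite{GHK07}, and it is onto by (M3). For $h=K_T^*$, its target is $\tokf([Z_\eps/T])$.

Call $\la\eps,\xi\ra$ the {\bf height} of $\xi$. Let $F_c\cA$ be the sum of the summands of height at most $c$, and give $\cR$ the quotient filtration. We write $\gr_\eps=\bigoplus_cF_c/F_{<c}$.

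\subsection{The cellular complex}

Orient the cells $\Lambda$-invariantly, and put
\[
C_k=\bigoplus_{\dim\sigma=k}h(N^\sigma),\qquad\partial=\sum\pm\tau_{\sigma\rho},
\]
where $\rho$ runs over the facets of $\sigma$ and the signs are the incidence numbers. By \eqref{eq:transitive}, $\partial^2=0$. The height is nonconstant on every edge, so each cell has a unique highest vertex and a unique lowest vertex. We filter $C$ by the height of the highest vertex.

\begin{lemma}\label{lem:H0}
The inclusion $C_0\subset\cA$ induces a filtered isomorphism $H_0(C)\cong\cR$.
\end{lemma}

\begin{proof}
The image of $\partial$ lies in $J$. For the inverse, send $f\la\xi\ra$, with $\xi\in\sigma$, to $\tau_{\sigma v}(f)\la v\ra$, where $v$ is a vertex of $\sigma$. The edges of $\sigma$ connect its vertices. So by \eqref{eq:transitive}, the class in $H_0(C)$ is independent of $v$, and $J$ is sent to zero. Taking $v$ to be the lowest vertex shows that the inverse respects the filtrations.
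\end{proof}

The complex $\gr_\eps C$ is the direct sum, over the vertices $v$, of complexes $L^v$ formed by the cells with highest vertex $v$. Fix $v$ and put $Y=N^{\exp v}$. The cells adjacent to $v$ correspond to the relatively open cones of the central arrangement
\[
\cW_v=\{w\in\cW:\la w,v\ra\in\Z\},
\]
and we use the same letters for both. The cell $\sigma$ has highest vertex $v$ exactly when $\eps<0$ on $\overline\sigma\setminus\{0\}$. We call such a cone {\bf lower}. Thus
\[
L^v_k=\bigoplus_{\sigma\text{ lower},\ \dim\sigma=k}h(Y^\sigma),
\]
where $Y^\sigma$ is the fixed set in $Y$ of the subtorus generated by $\sigma$.

\subsection{The kernel of the Kirwan map}

\begin{proposition}\label{prop:kernel}
Restriction induces an isomorphism $H_0(L^v)\cong h(Y\cap Z_\eps)$.
\end{proposition}

\begin{proof}
Restriction is onto by (M3). We must show that its kernel is the sum of the images of the maps $\tau_\eta$, where $\eta$ generates a lower ray.

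Let $\mathcal B$ be the finite set consisting of one generator of each lower ray, together with the nonzero orthogonal projections of $-\eps$ to the subspaces $\t_x$, $x\in Y$. Every $\eta\in\mathcal B$ has $\la\eps,\eta\ra<0$. The cone $\sigma$ containing $\eta$ therefore has a lower ray $\rho$, and $\tau_\eta=\tau_{\rho0}\tau_{\sigma\rho}$. So it suffices to show that the kernel is the sum of the images of the $\tau_\eta$ with $\eta\in\mathcal B$.

Represent $\tau_\eta$ using the section whose zero set is $\nu^+$. On $\nu^+$, the function $\Phi^\eta$ has a nondegenerate minimum along the zero section. Hence we can choose $\delta'$ so that the following holds on $Y\cap N_{\delta'}$ for all $\eta\in\mathcal B$. Each class $\tau_\eta(f)$ restricts to $f\cdot e(\nu^-)$ on $Y^\eta$, and is supported in a closed set on which $\Phi^\eta\ge0$, with equality only on $Y^\eta$. Since $\Phi^\eta<0$ on $Z_\eps$, these classes lie in the kernel.

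For the converse, put $\Psi=\Phi-r\eps$ on $M^{\exp v}$. For small $r$ there is a regular value $c_0$ of $\|\Psi\|^2$ whose sublevel set contains $Y\cap Z$ and is contained in $N_{\delta'}$. Let $x\in C_\beta$ be a critical point in this set, with $\beta\neq0$. Then $\beta\in\t_x$, while $\Phi(x)=r\eps+\beta$ is orthogonal to $\t_x$. So $\beta\in r\mathcal B$ and $\la r\eps,\beta\ra=-\|\beta\|^2$. On the support of $\tau_\beta(f)$ we get
\[
\la\Psi,\beta\ra=\Phi^\beta+\|\beta\|^2\ge\|\beta\|^2 .
\]
Hence $\|\Psi\|\ge\|\beta\|$ there, with equality only on $C_\beta$.

Now let $a$ be in the kernel. By (M1) it vanishes on a small sublevel set. Suppose that it vanishes on the sublevel set at $c_-$, just below a critical value $c<c_0$. By (M2), $a|_{C_\beta}=f_\beta\cdot e(\nu_\beta^-)$ for each $\beta$ with $\|\beta\|^2=c$. By (M3), applied to the moment map $\Psi-\beta$ on $(M^{\exp v})^\beta$, the class $f_\beta$ extends to $Y^\beta$. The difference $a-\sum_\beta\tau_\beta(f_\beta)$ vanishes on the sublevel set at $c_-$ and on every $C_\beta$. By (M2), it vanishes on the sublevel set at $c_+$. After finitely many such steps we reach a class that vanishes on $Y\cap Z$, and is therefore zero.
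\end{proof}

\subsection{A resolution of the twisted sectors}

We will use the acyclicity lemma of Peskine and Szpiro \cite[Lemme 1.8]{PS73}. Let $0\to L_m\to\dots\to L_0$ be a complex of finitely generated modules over a Noetherian local ring. Suppose that, for each $k\ge1$, the module $L_k$ is zero or has depth at least $k$, and $H_k(L)$ has finite length. Then $H_k(L)=0$ for all $k\geq1$.

\begin{theorem}\label{th:exact}
We have $H_k(L^v)=0$ for $k\ge1$. Thus $L^v$ is a resolution of $h(Z_\eps^{\exp v})$.
\end{theorem}

\begin{proof}
Suppose not, and let $\p\subset R$ be a minimal prime in the support of $\bigoplus_{k\ge1}H_k(L^v)$. The characters $w$ with $e(\C_w)\in\p$ form a subgroup of $\Lambda^*$. Let $S\subset T$ be the intersection of their kernels.

{\em Case 1: $S$ is finite.} There is then an integer $m>0$ with $e(\C_{mw})\in\p$ for all $w$. A cone $\sigma$ of dimension $k$ generates a $k$-dimensional subtorus $H$, which acts trivially on $Y^\sigma$. Write $T=H\times T'$, and let $w_1,\dots,w_k$ be a basis for the characters of $H$. Then $h(Y^\sigma)$ is a Laurent polynomial module, or in cohomology a polynomial module, in $k$ variables over the $T'$-equivariant theory of $Y^\sigma$. Up to units, the classes $e(\C_{mw_i})$ are monic polynomials in the separate variables. They therefore form a regular sequence on $h(Y^\sigma)$, so $(L^v_k)_\p$ is zero or has depth at least $k$. By minimality of $\p$, the localized homology in positive degrees has finite length. The acyclicity lemma shows that it vanishes, a contradiction.

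{\em Case 2: $S$ has nonzero Lie algebra $\mathfrak s$.} Put $P=Y^S$. Each orbit without $S$-fixed points has $h$ annihilated by a class $e(\C_w)\notin\p$. So the localization theorem \cite{Seg68} gives $h(Y^\sigma)_\p\cong h(P^\sigma)_\p$. Applied to sphere bundles, it also shows that the Euler class of a bundle on $P^\sigma$ with no nonzero $S$-fixed vectors is invertible at $\p$.

Let $L^P$ be the complex defined like $L^v$, with $P$ in place of $Y$, and let $\tau^P$ denote its specialization maps. Let $E_\sigma$ be the part of $\nu(P,Y)|_{P^\sigma}$ on which the elements of $\sigma$ have negative weight. For $\rho\le\sigma$ we have $E_\sigma=E_\rho|_{P^\sigma}\oplus E'$, where $E'$ is the part of the negative normal bundle of $Y^\sigma$ in $Y^\rho$ that is normal to $P$. Lemma~\ref{lem:calculus}(a),(b) gives
\[
\tau_{\sigma\rho}(f)|_{P^\rho}=\tau^P_{\sigma\rho}\bigl(f|_{P^\sigma}\cdot e(E')\bigr).
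\]
Hence $f\mapsto f|_{P^\sigma}\cdot e(E_\sigma)$ is a chain map $L^v\to L^P$, and it is an isomorphism at $\p$. We obtain a contradiction by showing that $L^P$ is exact.

Let $\cW'\subset\cW_v$ consist of the characters that vanish on $\mathfrak s$. For $x\in P$, the subspace $\t_x$ is an intersection of kernels of members of $\cW'$. Thus $P^\sigma$ depends only on the cone $\theta$ of the coarser arrangement $\cW'$ that contains $\sigma$, and $\tau^P$ is the identity between cones in the same $\theta$. Filter $L^P$ by $\dim\theta$. The graded pieces are sums of complexes $h(P^\theta)\otimes D(\theta)$, where $D(\theta)$ is the integral chain complex on the lower cones contained in $\theta$. It remains to show that $D(\theta)$ is acyclic.

By induction on faces, it suffices to do this for the complex $D(\overline\theta)$ of lower cones in the closure of $\theta$. This closure contains the common kernel of $\cW'$. That kernel is nonzero, so $\eps$ does not vanish on it. Therefore $Q=\overline\theta\cap\{\eps=-1\}$ is a nonempty convex polyhedron. The arrangement $\cW_v$ subdivides $Q$ into polyhedra that contain no lines, and the bounded ones correspond to the nonzero lower cones in $\overline\theta$. Retracting the unbounded polyhedra onto their boundaries, in order of decreasing dimension, shows that the union of the bounded ones is contractible. Up to a shift, $D(\overline\theta)$ is the augmented chain complex of this union, so it is acyclic.
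\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}

It remains to prove (2). We first claim that
\begin{equation}\label{eq:strict}
\partial C_1\cap F_cC_0=\partial(F_cC_1)\qquad\text{for all }c.
\end{equation}
Let $x\in C_1$ with $\partial x\in F_cC_0$. Write $x=\sum x_v$ according to highest vertices. Suppose that the greatest height occurring exceeds $c$, and let $v$ attain it. Then $x_v$ is a cycle in $L^v$, and so is the boundary in $L^v$ of some $y\in L_2^v$, by Theorem~\ref{th:exact}. Replacing $x$ by $x-\partial y$ leaves $\partial x$ unchanged. It replaces $x_v$ by terms at finitely many vertices, whose heights are lower than that of $v$ by at least a fixed positive amount. So only finitely many vertices of height greater than $c$ can ever occur. The process therefore ends with an element of $F_cC_1$, which proves \eqref{eq:strict}.

By \eqref{eq:strict}, Lemma~\ref{lem:H0}, and Proposition~\ref{prop:kernel},
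\[
\gr_\eps\cR=H_0(\gr_\eps C)=\bigoplus_v h(Z_\eps^{\exp v}).
\]
Now compare the surjective ring homomorphism $\cA=\gr_\eps\cA\to\gr_\eps\cR$ with $\kappa_\eps$. We have just shown that they have the same kernel on the sum of the summands indexed by vertices. Both vanish on the summand of any other $\xi$. For the first map, this is because $f\la\xi\ra$ is congruent modulo $J$ to a class at a vertex of smaller height. For $\kappa_\eps$, it is because $N^{\exp\xi}$ is fixed by a torus of positive dimension, and so misses $Z_\eps$. The two homomorphisms thus have the same kernel, and their targets are isomorphic as rings. \qed

\section{Crepant wall-crossing}\label{sec:crepant}

In this section $h=H_T^*(\,\cdot\,;\C)$, and the value $0$ is crepant. Since every component of $N^\eta$ meets $Z$, the weights of $\eta$ on $TM|_{N^\eta}$ sum to zero.

\subsection{The grading and the Betti numbers}

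Let $\age(t)$ be the sum of the logweights of $t$ on $TM$. It is a locally constant function on $N^t$. Give $f\la\xi\ra$ the degree $\deg f+2\age(\exp\xi)$, component by component. The product respects this grading \cite{GHK07}, and $q^\lambda$ has degree zero.

For a short pair $(\xi,\eta)$, sum the formula $a'=a+c+[a=0,\,c<0]$ over all eigenbundles. The weights $c$ sum to zero, so
\[
\age(\exp(\xi+\eta))=\age(\exp\xi)+\rk\nu^- .
\]
The map $\tau_\eta$ raises the cohomological degree by $2\rk\nu^-$. Hence the relations \eqref{eq:relation} are homogeneous, the age is constant along cells, and $\cR$ and $C$ are graded. Ages are nonnegative, so the part $C^d$ of degree $d$ is a finite complex of finitely generated free $\C[\Lambda]$-modules.

\begin{proposition}\label{prop:betti}
For every generic $\eps$, the rank $n_d$ of the $\C[\Lambda]$-module $\cR^d$ equals $\dim\HCR^d([Z_\eps/T])$. Moreover
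\[
\sum_d n_ds^d=\sum_{\sigma\bmod\Lambda}(-1)^{\dim\sigma}\sum_{F}s^{2\age(\sigma,F)}\sum_j\dim H_T^j(F)\,s^j ,
\]
where $F$ runs over the components of $N^\sigma$.
\end{proposition}

\begin{proof}
Each minor of $\gr_\eps\partial_k$ is a homogeneous part of the corresponding minor of $\partial_k$. So $\rk\partial_k\ge\rk\gr_\eps\partial_k$ on $C^d$. For $k\ge1$, Theorem~\ref{th:exact} gives
\[
\rk C^d_k=\rk\gr_\eps\partial_k+\rk\gr_\eps\partial_{k+1}\le\rk\partial_k+\rk\partial_{k+1}\le\rk C^d_k .
\]
Equality holds throughout. Thus $H_0(C^d)$ and $H_0(\gr_\eps C^d)$ have the same rank, which is the Euler characteristic of $C^d$. The second module is free of rank $\dim\HCR^d([Z_\eps/T])$, by Proposition~\ref{prop:kernel}.
\end{proof}

\subsection{Proof of Theorem~\ref{th:crepant}}

Let $\Lambda'\supset\Lambda$ be the lattice generated by the vertices. Then $\Gamma=\Lambda'/\Lambda$ is a finite subgroup of $T$. Put
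\[
\cA'=\bigoplus_{\xi\in\Lambda'}h(N^{\exp\xi}),\qquad B=\bigoplus_{t\in\Gamma}h(N^t).
\]
The ring $B$ is a finitely generated graded algebra. It surjects onto each $\HCR^*([Z_\eps/T])$, with kernel $I_\eps$, say. The subring $\cA'$ surjects onto $\cR$, by Lemma~\ref{lem:H0}.

For $\chi\in\Hom(\Lambda',\C^*)$, define a ring homomorphism $\mathrm{ev}_\chi:\cA'\to B$ by sending $f\la\xi\ra$ to $\chi(\xi)^{-1}f$ in the sector $\exp\xi$. It is onto, and its kernel is generated by the elements $q^\lambda-\chi(\lambda)$. Hence
\[
\SH_\chi=B/I_\chi,\qquad I_\chi=\mathrm{ev}_\chi(J\cap\cA').
\]

Put $m=\dim M-2\dim T$, so that $n_d=0$ for $d>m$. Suppose that $B$ is generated in degrees at most $m'$. By Proposition~\ref{prop:betti}, there is a nonempty Zariski open set $U$ of characters $\chi$ for which $I^d_\chi$ has codimension $n_d$ in $B^d$ for all $d\le m+m'$. For these $\chi$, the ring $\SH_\chi$ vanishes in degrees $m<d\le m+m'$, and hence in all degrees above $m$. This proves the assertion about Betti numbers.

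Each $I^d_\chi$ is the image of a matrix of Laurent polynomials in $\chi$, of constant rank on $U$. So $\chi\mapsto(I^d_\chi)_{d\le m}$ is a morphism from $U$ to a product of Grassmannians. The closure $\mathcal H$ of its image is an irreducible projective variety of dimension at most $\dim T$. Being an ideal is a closed condition. The tautological quotient bundle on $\mathcal H$ is therefore a flat family of graded quotient algebras of $B$.

We claim that $I_\eps\in\mathcal H$ for every generic $\eps$. A small perturbation of $\eps$ changes $Z_\eps$ by an equivariant isotopy. After perturbing and rescaling, we may thus assume that $\eps$ is integral on $\Lambda'$. Choose $\chi_0\in U$, and put
\[
\chi_z(\xi)=\chi_0(\xi)\,z^{\la\eps,\xi\ra}.
\]
Then $\chi_z\in U$ for all but finitely many $z\in\C^*$, and $I_{\chi_z}$ has a limit in $\mathcal H$ as $z\to0$.

Let $a\in I_\eps^d$ lie in the sector $\exp\xi$, with $\xi\in\Lambda'$. By Theorem~\ref{th:main}, $J$ contains an element
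\[
j=a\la\xi\ra+\sum_v b_v\la v\ra
\]
of degree $d$, in which the $v$ have smaller height than $\xi$. By Lemma~\ref{lem:H0}, we may take the $v$ to be vertices. Then
\[
\chi_z(\xi)\,\mathrm{ev}_{\chi_z}(j)=a+\sum_v\chi_z(\xi-v)\,b_v
\]
belongs to $I^d_{\chi_z}$ and tends to $a$ as $z\to0$. Such elements $a$ span $I^d_\eps$, so the limit contains $I^d_\eps$. Both subspaces have codimension $n_d$, so they are equal. This proves the claim and part (2).

Finally, consider the condition that a fiber admit a linear functional in degree $m$ for which the product pairing is perfect. This condition is open on $\mathcal H$. It holds at $I_\eps$ by orbifold Poincar\'e duality \cite{CR04}. Since $\mathcal H$ is irreducible, it holds at $I_\chi$ for general $\chi$. This completes the proof of (1). \qed

\section{Example: weighted projective spaces}\label{sec:examples}

Let $S^1$ act on $\C^{n+1}$ with positive weights $b_0,\dots,b_n$, and take $\alpha$ to be the critical value. The singular quotient is a point. The adjacent quotients are the weighted projective space $\P^n_b$ and the empty set. Every sector is $R=\Z[u,u^{-1}]$. Put $e_k=1-u^{-b_k}$.

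The vertices are the numbers $\xi$ with $b_k\xi\in\Z$ for some $k$. For an edge, specialization to the left endpoint is the identity. Specialization to the right endpoint $\xi$ is multiplication by $\prod_{b_k\xi\in\Z}e_k$. Therefore $f\la\xi\ra\mapsto f\prod_k e_k^{-\lfloor b_k\xi\rfloor}$ gives an isomorphism
\[
\SK(\C^{n+1}\red_{\!0}S^1)\cong R\bigl[(e_0\cdots e_n)^{-1}\bigr],\qquad q=\prod_k(1-u^{-b_k})^{b_k}.
\]
The last equation is the quantum $K$-theory relation for $\P^n_b$; compare \cite{GW22}.

For $\eps>0$, the graded piece at $\xi$ is $R/(\prod_{b_k\xi\in\Z}e_k)$. The generators multiply by the rule
\[
1\la\xi\ra\cdot1\la\zeta\ra=\prod_ke_k^{\lfloor b_k(\xi+\zeta)\rfloor-\lfloor b_k\xi\rfloor-\lfloor b_k\zeta\rfloor}\,\la\xi+\zeta\ra .
\]
Setting $q=1$ recovers the presentation of $\okf(\P^n_b)$ in \cite[Section 4]{GHHK}. For $\eps<0$, every step of the filtration is the whole ring, so the associated graded ring is zero, as it must be.

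\subsection{A worked example: $\P^2_{(1,1,2)}$ and its resolution}

Let $T^2$ act on $\C^4$ with weights $(1,0),(1,0),(-2,1),(0,1)$, and take $\alpha=(0,1)$. The points of $Z$ with nontrivial stabilizer form the orbit $F=\{z_1=z_2=z_3=0\}\cap Z$. The stabilizer there is the first circle, with normal weights $1,1,-2$. Thus $\alpha$ is crepant. The adjacent quotients are the Hirzebruch surface $\mathbb F_2$ and $\P^2_{(1,1,2)}$.

Let $a,b$ be the standard generators of $H^*_T(\pt)$. Then
\[
H_T^*(Z)=\C[a,b]/\bigl(b(b-2a),\,a^2b\bigr),\qquad H_T^*(F)=\C[a].
\]
Modulo $\Lambda$, the nonzero sectors lie on the segment from $(0,0)$ to $(1,0)$. Put $\gamma=1\la(\tfrac12,0)\ra$ and $q=q^{(1,0)}$. The first half of the segment gives the relation $\gamma=b-2a$. The second half gives $(b-2a)\gamma=q^{-1}a^2$. Hence
\[
\SH_q=\C[a,b]\big/\bigl(b(b-2a),\ a^2-q(b-2a)^2\bigr).
\]
For $q\ne\tfrac14$, this is a Frobenius algebra with even Betti numbers $1,2,1$. At $q=0$ the presentation becomes that of $H^*(\mathbb F_2)$. In the variables $a$ and $g=q^{1/2}(b-2a)$, its limit as $q\to\infty$ is
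\[
\C[a,g]/(ag,\ a^2-g^2)=\HCR^*(\P^2_{(1,1,2)}).
\]

\end{document}
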